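# Linearly independent knots with the same trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct infinitely many knots with Alexander polynomial 1 that have the same 0-trace and are linearly independent in the smooth concordance group. This answers a question of Miller and Piccirillo. For each nonzero integer $r$, we construct infinitely many knots that have the same $r$-trace and are linearly independent in the algebraic concordance group.

## 1. Introduction

The *$r$-trace* $X_r(K)$ of a knot $K\subset S^3$ is obtained by attaching an $r$-framed 2-handle to $B^4$ along $K$. Manifolds are smooth and oriented, and diffeomorphisms preserve orientation.

**Previous results.** Osoinach [Os] found infinitely many distinct knots with the same 0-surgery. Abe, Jong, Omae and Takeuchi [AJOT] did this for 0-traces, and Abe, Jong, Luecke and Osoinach [AJLO] for all $r$-traces. On concordance, the following is known.

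- Miller and Piccirillo [MP] found infinitely many *pairs* of knots with the same 0-trace that are not smoothly concordant, even up to reversal.
- The knots in such a pair can have different slice genera (Piccirillo [P1]), or different $\tau$ and $\epsilon$ invariants (Hayden, Mark and Piccirillo [HMP]). Piccirillo's work on the Conway knot [P2] gives a pair with Alexander polynomial 1.
- For $r\ne0$, Kegel and Motegi [KM] showed that every concordance class contains a knot that shares its $r$-trace with a knot not topologically concordant to it. So there are infinitely many non-concordant pairs for every $r$.

These results concern pairs, and the trace is allowed to vary with the pair. Miller and Piccirillo asked [MP, end of §5]: "can one find infinitely many concordance classes of knots all of which have representatives sharing a 0-trace?" To my knowledge this has remained open, even with 0-surgery in place of 0-trace.

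**New results.**

**Theorem A.** *There is an infinite sequence of knots in $S^3$ such that:*

1. *their 0-traces are all diffeomorphic;*
2. *each has Alexander polynomial 1, and so is topologically slice* [FQ]*;*
3. *they are linearly independent in the smooth concordance group, however their orientations are chosen.*

*In fact, their double branched covers are linearly independent in the rational homology cobordism group.*

**Theorem B.** *For every integer $r\neq0$ there is an infinite sequence of knots with diffeomorphic $r$-traces that are linearly independent in the algebraic concordance group, and hence in the topological and smooth concordance groups.*

Thus for every integer $r$, one 4-manifold is the $r$-trace of all members of a basis of a $\mathbb Z^\infty$ subgroup of the concordance group.

**Outline.** The knots of Theorem A are a subsequence of an annulus twist family $K_n$. We compare their double branched covers $Y_n$ with the surgeries $Z_k=S^3_{-1/k}(J)$ on one fixed knot $J$. We build a negative definite cobordism from $Z_n$ to $Y_n$, and a *simply connected* negative definite cobordism from $Y_n$ to $Z_k\#Z_k$ for $k\gg n$. The instanton invariant of Nozaki, Sato and Taniguchi [NST] then decreases strictly along a subsequence of the $Y_n$.

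Comparing branched covers with surgeries through definite cobordisms is a method of Hedden–Kirk [HK] and Hedden–Pinzón-Caicedo [HP]. The main work here is to make the second cobordism simply connected for all $n$ at once.

## 2. Definite cobordisms

For integral homology spheres, write $Y\preceq Y'$ if there is a connected cobordism $W$ with $\partial W=Y'\sqcup -Y$ and $b_1(W)=b_2^+(W)=0$. Write $Y\prec Y'$ if $W$ can also be taken simply connected. The relation $\preceq$ is transitive. It holds whenever $Y'$ is $(-1)$-surgery on a knot in $Y$.

Put $\rho(Y)=r_0(-Y)\in(0,\infty]$, where $r_0$ is the invariant of [NST]. We use the following facts.

- **(R1)** If $Y\preceq Y'$, then $\rho(Y')\le\rho(Y)$. If $Y\prec Y'$ and $\rho(Y)<\infty$, then $\rho(Y')<\rho(Y)$ [NST, Theorem 1.1(1)]. In particular, $\rho$ is invariant under rational homology cobordism.
- **(R2)** $\rho(Y\#Y')\ge\min\{\rho(Y),\rho(Y')\}$ [NST, Theorem 1.1(4)], and $\rho(S^3)=\infty$.
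- **(R3)** If the mirror $\bar J$ of $J$ is quasipositive and not slice, then $\rho(S^3_{-1}(J))<\infty$. Indeed, Baldwin and Sivek show that $S^3_1(\bar J)$ has negative Frøyshov invariant [BS, §1.1 and §9], so [NST, Corollary 1.3] applies.

The following is the independence criterion of [NST].

**Lemma 2.1.** *If $S^3\preceq Y_i$ for all $i$ and $\infty>\rho(Y_1)>\rho(Y_2)>\cdots$, then the $Y_i$ are linearly independent in the rational homology cobordism group.*

*Proof.* Since $-Y_i\preceq S^3$, we have $\rho(-Y_i)=\infty$. Suppose $\sum_{i\le s}m_i[Y_i]=0$ with $m_s>0$. Then $Y_s$ is rationally homology cobordant to a connected sum of copies of $-Y_s$ and of $\pm Y_i$ with $i<s$. By (R2), this sum has $\rho>\rho(Y_s)$, which contradicts (R1). ∎

The next lemma adapts the familiar argument that large positive surgeries bound negative definite manifolds (compare [OS]).

**Lemma 2.2.** *Let $Y$ be a homology sphere. Let $W$ be a simply connected cobordism from $Y$ to $S^3_0(J)\#S^3_0(J)$ with $b_2^+(W)=0$. Then $Y\prec S^3_{-1/k}(J)\#S^3_{-1/k}(J)$ for all large $k$.*

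*Proof.* In each summand, attach a $k$-framed 2-handle along a meridian of $J$. By the slam-dunk move, the result $W_k$ is a cobordism from $Y$ to $S^3_{-1/k}(J)\#S^3_{-1/k}(J)$. It is simply connected, and $b_2^+(W_k)\le2$.

The two meridians bound generically immersed discs in $W$. A double point of either sign can be removed by a connected sum with $\overline{\mathbb{CP}}{}^2$. So the meridians bound disjoint embedded discs in a blow-up of $W$. With the cores of the handles, these discs form disjoint spheres of squares $k+e_1$ and $k+e_2$, where $e_1,e_2$ do not depend on $k$.

For large $k$ both squares are positive. Blow up points of the spheres until both squares are $+1$, and replace their neighbourhoods by 4-balls. This removes two $\mathbb{CP}^2$ summands and leaves a simply connected cobordism with $b_2^+=0$. ∎

## 3. Families with a common trace

### 3.1. The construction

Let $T=\mathbb R^2/\mathbb Z^2$, and use coordinates $(x,y,z)$ on $T\times[-3,3]$. Consider the curves
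$$\delta=\{y=\tfrac12\},\qquad \gamma=\{x=0\},\qquad \beta=\{x+y=\tfrac12\},$$
with homology classes $\delta=(1,0)$, $\gamma=(0,1)$ and $\beta=\delta-\gamma$.

Form $S^3$ by attaching solid tori to $T\times[-3,3]$, with meridian $\delta$ at the bottom and meridian $\beta$ at the top. Orient $S^3$ so that a curve of class $p\delta-q\beta$ on a level torus is the torus knot $T_{p,q}$, with torus framing $pq$. Then:

- $\delta$ is a 0-framed unknot;
- $\gamma$ is a $(+1)$-framed unknot;
- $\delta+n\gamma$ is $T_{n+1,n}$ with framing $n(n+1)$.

Let $I=(-1,1)$, and let $D\subset T$ be the closed disc of radius $1/100$ about the origin. Call $D\times I$ *the tube*. Put
$$H=(T\setminus D)\times I,\qquad R=\overline{\gamma\setminus D}\times[-1,1],\qquad U=\partial R .$$
Then $R$ is a disc, $U$ is an unknot disjoint from $H$, and $R\cap H=\{x=0\}\cap H$.

Call a framed link $L\subset H$ *admissible* if its components bound disjoint discs in $T\times I$ and have framings $\pm1$ relative to these discs. Surgery on $L$ gives $S^3$ again. Let $K(L)$ be the image of $U$.

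Each component of $L$ is null-homologous in $T\times I$, so it has algebraic intersection zero with $R$. The surgery therefore preserves the 0-framing of $U$.

Let $\tau_\sigma$ be the Dehn twist of $T$ about $\sigma$, with the handedness given by $\tau_\sigma(v)=v-(v\cdot\sigma)\sigma$ and $\delta\cdot\gamma=1$. Thus $\tau_\gamma\delta=\beta$ in homology. Take $\tau_\gamma$ to preserve $x$ and to be supported in the strip $0.6\le x\le0.7$. Take $\tau_\beta$ to be supported away from $D$. Define
$$\varphi_j=(\tau_\beta^{\,j}\tau_\gamma)^{-1}\times\mathrm{id},\qquad \varphi=\varphi_0 .$$
These maps preserve $H$ and take admissible links to admissible links. On homology,
$$\varphi_j(\delta)=(1-j)\delta+\gamma,\qquad \varphi_j(\gamma)=-j\delta+\gamma. \tag{1}$$

The next proposition is a version of the annulus twist constructions of [Os, AJOT, AJLO]. We prove it in our coordinates.

**Proposition 3.1.** *For every integer $j$ there is $r\in\{j,-j\}$ such that $X_r(K(L))\cong X_r(K(\varphi_jL))$ for all admissible $L$.*

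*Proof.* Let $\sigma_\pm\subset T$ be simple closed curves that meet $D$ exactly in the diameter $d=\gamma\cap D$. The surface
$$\Pi=(\sigma_-\times[-2,-1])\cup(d\times[-1,1])\cup(\sigma_+\times[1,2])$$
is a pair of pants disjoint from $H$. Its boundary consists of $c_\pm=\sigma_\pm\times\{\pm2\}$ and a third curve $\kappa$, which we frame by $\Pi$.

Do surgery on $L$, and fill $T\times[-3,3]$ with bottom meridian $\alpha_-$ and top meridian $\alpha_+$. Write $[\alpha_-,\sigma_-;\sigma_+,\alpha_+]$ for the framed knot $\kappa$ in the resulting manifold. For example, $[\delta,\gamma;\gamma,\beta]$ is $K(L)$ with framing 0.

*Step 1. If the slope $\alpha$ meets each of $\sigma_\pm$ once, then*
$$[\alpha,\sigma_-;\sigma_+,\tau_{\sigma_+}\alpha]\quad\text{and}\quad[\tau_{\sigma_-}^{-1}\alpha,\sigma_-;\sigma_+,\alpha]$$
*are framed knots in $S^3$ with diffeomorphic traces.*

Identify the result of surgery on $L$ with $T\times[-3,3]$, by a map that is the identity outside $T\times I$. Fill both ends with meridian $\alpha$. This gives $\partial(S^1\times B^3)$, in which each of $c_\pm$ is isotopic to $S^1\times\{pt\}$.

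Surgery on a curve in a level torus, with framing $e=\pm1$ relative to the torus, amounts to cutting along the torus and regluing by a Dehn twist. Choose $e$ so that a class $v$ just below the torus is identified with $\tau^{-1}v$ just above it. Seen from $T\times I$, surgery on $c_+$ changes the top meridian to $\tau_{\sigma_+}\alpha$. Surgery on $c_-$ changes the bottom meridian to $\tau_{\sigma_-}^{-1}\alpha$.

A 2-handle along either of $c_\pm$ cancels the 1-handle. Hence the two traces are
$$S^1\times B^3\cup h(\kappa)\cup h(c_+)\quad\text{and}\quad S^1\times B^3\cup h(\kappa)\cup h(c_-),$$
where $h(\cdot)$ denotes a 2-handle with the framing just specified. After $h(\kappa)$ is attached, $\Pi$ caps off to an annulus in the boundary joining $c_-$ to $c_+$. This annulus induces the torus framing on both curves. So $c_-$ and $c_+$ are isotopic as framed knots, which proves Step 1.

*Step 2. If the top meridian is $\beta$, then replacing $\sigma_+=\gamma$ by $\sigma=\tau_\beta^{\,j}\gamma$ preserves the knot and changes its framing by $\pm j$. The same holds at the bottom.*

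Extend $\tau_\beta$ over the solid torus above $z=1$ as a twist along a meridian disc. The top arc of $\kappa$ crosses this disc once. Push the arc inwards, fixing its ends, so that it crosses the twisting region along its axis. The twist then fixes the arc and changes its framing by one. The sign does not depend on $L$. The argument at the bottom is the same.

*Step 3.* By Step 2, $[\delta,\gamma;\sigma,\beta]$ is $K(L)$ with framing $r=\pm j$. By Step 1 with $\alpha=\beta$, it has the same trace as $[\beta,\gamma;\sigma,\tau_\sigma\beta]$. The latter also has framing $r$, because the intersection forms agree. By Step 2, its underlying knot is that of $[\beta,\sigma;\sigma,\tau_\sigma\beta]$.

Finally, $\varphi_j$ takes the data $(\beta,\sigma;\sigma,\tau_\sigma\beta)$ to $(\delta,\gamma;\gamma,\beta)$, and takes $L$ to $\varphi_jL$. So this knot is $K(\varphi_jL)$. ∎

### 3.2. Covers

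The double cover of $S^3$ branched over $U$ is $S^3$. It is the union of two balls $B'$ and $B''$, each a copy of $S^3$ cut open along $R$.

Since $R\cap H=\{x=0\}\cap H$, the preimage $\widetilde H$ of $H$ in this cover is identified with the preimage of $H$ in $\widetilde T\times I$, where $\widetilde T=\mathbb R^2/(2\mathbb Z\oplus\mathbb Z)$. Label the balls so that
$$B''\cap\widetilde H=\{0\le x\le1\},\qquad B'\cap \widetilde H=\{1\le x\le 2\}.$$
Similarly, the preimage $H_\infty$ of $H$ in the infinite cyclic cover $\mathbb R^3$ of $S^3\setminus U$ is identified with its preimage in $(\mathbb R\times\mathbb R/\mathbb Z)\times I$.

For admissible $L$, the double branched cover $\Sigma_2(K(L))$ is surgery on the preimage of $L$ in $S^3$. The Alexander module of $K(L)$ is presented by the equivariant linking matrix of the lifts of $L$ to $\mathbb R^3$.

**Lemma 3.2.** *Let $\widehat H$ be $\widetilde H$ or $H_\infty$. Let $c,c'\subset\widehat H$ be disjoint 1-cycles that are null-homologous in the corresponding cover of $T\times I$. The difference between their linking number in $S^3$ (or $\mathbb R^3$) and their linking number in the cover of $T\times I$ depends only on their classes in $H_1(\widehat H)$.*

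*In particular, if the lifts of an admissible link are null-homologous in $\widehat H$, their linking matrix in $S^3$ (or $\mathbb R^3$) is diagonal, with the original framings $\pm1$ as entries.*

*Proof.* Changing $c$ by the boundary of a 2-chain in $\widehat H$ changes both linking numbers by the intersection number of that chain with $c'$. The same holds with $c$ and $c'$ exchanged. For the last statement, note that the lifts bound disjoint discs in the cover of $T\times I$. ∎

We also write $\varphi$ for the lift of $\varphi$ to $\widetilde H$ that preserves $x$. In §§4–6, a subscript $n$ on a subset of $H$ or $\widetilde H$ denotes its image under $\varphi^n$.

## 4. The curves $\varepsilon$ and $\omega$

### 4.1. Whitehead doubles

The Borromean rings consist of the boundary of a standard punctured torus, viewed as a disc with two untwisted bands, together with a meridian of each band. Doing $(-1)$-surgery on one meridian gives that band framing $+1$. The other two components then form a Whitehead link, which we always take with this chirality. Its components can be interchanged by an isotopy.

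Tying the other band into a knot $Q$ with framing $f$ gives the negatively clasped, $f$-twisted double $\operatorname{Wh}(Q,f)$. If $O$ is the unknot, then $\operatorname{Wh}(O,0)=O$, and $C=\operatorname{Wh}(O,1)$ is the left-handed trefoil. Put
$$J=\operatorname{Wh}(C,0),\qquad Z_k=S^3_{-1/k}(J)\quad(k\ge1).$$

The mirror of $J$ is the positive untwisted double of the right-handed trefoil. It is strongly quasipositive and not slice [Ru]. Also, $Z_k$ is $(-1)$-surgery on $k$ parallel copies of $J$ with pairwise linking number zero, so $Z_k\preceq Z_{k+1}$. By (R1) and (R3),
$$S^3\preceq Z_k\quad\text{and}\quad\rho(Z_k)<\infty\qquad\text{for all }k\ge1. \tag{2}$$

### 4.2. Definition of the curves

Consider the annulus
$$A=\{(x,y,x/2):\ -\tfrac15\le x\le\tfrac65,\ y\in\mathbb R/\mathbb Z\}\subset T\times I .$$
It is embedded, because the height determines the real number $x$. We make the following definitions.

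- $G\subset H$ is the graph formed by the two circles of $\partial A$ and the arc $A\cap\{y=\frac12\}$ that joins them.
- $E\subset A$ is the disc obtained by removing a thin neighbourhood of $G$, and $\varepsilon=\partial E$. The disc $E$ crosses the tube twice, at $x=0$ and $x=1$, with the same sign.
- $V\subset H$ is a thin regular neighbourhood of $G$ with $\varepsilon$ in its interior. It consists of two solid tori, which $\varphi$ fixes pointwise, joined by a 1-handle.
- $a\subset\partial V$ is the belt circle of this 1-handle.
- $\omega\subset V$ is the double $\operatorname{Wh}(\varepsilon,0)$, formed in a thin neighbourhood of $\varepsilon$ using the framing given by $E$.

The knot $\omega$ bounds a disc in a ball neighbourhood of $E$, and it is null-homotopic in $V$. We give it framing $-1$.

Let $A'\subset\widetilde T\times I$ be the lift of $A$ given by the same formula, and let $A''$ be the other lift. Label the lifts of $V,\varepsilon,a,\omega$ correspondingly. The two solid tori of $V'$ lie in $B'$, and those of $V''$ lie in $B''$.

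**Lemma 4.1.** *The curves $\varepsilon'$ and $\varepsilon''$ are null-homologous in $\widetilde H$. In the branched cover $S^3$, the link $\varepsilon'\cup a'$ is the Whitehead link, and*
$$\varepsilon'_n=\operatorname{Wh}\big(T_{n+1,n},\,n(n+1)\big)\qquad(n\ge0).$$

*Proof.* The disc $E'$ projects injectively to $\widetilde T$, and its image contains both lifts of $D$. The same is true after applying $\varphi^n$. So a vertical isotopy in $\widetilde H$ takes $\varepsilon'_n$ to the boundary of the complementary punctured torus $F_n\subset\widetilde H\cap\{z=0\}$. This proves the first claim for $\varepsilon'$, and the deck transformation gives it for $\varepsilon''$.

Up to slight thickening, $F_n$ consists of the annulus $\{\frac65\le x\le\frac95\}$ and a thin band that crosses $B''$ once. The isotopy takes $a'_n$ to a meridian of this band.

Downstairs, let $F\subset T\times\{0\}$ be the union of the annulus $\{\frac15\le x\le\frac45\}$ and a thin neighbourhood of $\delta$. A twist along a meridian disc of the lower solid torus shows that $F$ is the standard punctured torus with one full twist added to its $\gamma$-band. That band has framing $+1$, and the $\delta$-band has framing 0. The disc $R$ meets $F$ in one cocore of the $\delta$-band. Hence $\partial F\cup U$ is the Whitehead link.

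Now $F_n\cap B'$ is a copy of $F$ cut along $R$. Also, $F_n\cap B''$ is a copy of a thin annulus about $\varphi^n(\delta)$ in $T$, cut along $R$. So $F_n$ is obtained from $F$ by tying the framed knot $\varphi^n(\delta)$ into the $\delta$-band. This framed knot is $(T_{n+1,n},n(n+1))$, which for $n=0$ is $(O,0)$. ∎

By Lemmas 3.2 and 4.1, $\omega'_n=\operatorname{Wh}(\varepsilon'_n,0)$, and its lifted framing is $-1$ in $S^3$.

**Lemma 4.2.**

*(a) The knot $\omega'$ is unknotted in $S^3$. Surgery on it turns $a'$ into $J$ and preserves the 0-framing of $a'$.*

*(b) For $n\ge1$, $Z_n\preceq S^3_{-1}(\omega'_n)$.*

*Proof.* (a) The knot $\varepsilon'$ is unknotted, so its untwisted double is too.

Surgery with coefficient $-1$ on one component of the Whitehead link turns the other into $C$. Hence surgery on $\omega'$ turns a tubular neighbourhood of $\varepsilon'$ into the exterior of $C$. The longitude and meridian of $\varepsilon'$ become the meridian and longitude of $C$, respectively. The complementary solid torus contains $a'$ as the Whitehead pattern, so $a'$ becomes $\operatorname{Wh}(C,0)$. Its framing is preserved because $\operatorname{lk}(a',\omega')=0$.

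(b) By (a), $Z_n$ is surgery on $\omega'\cup a'$ with coefficients $-1$ and $-1/n$. Doing the surgery on $a'$ first gives
$$Z_n=S^3_{-1}\big(\operatorname{Wh}(\operatorname{Wh}(O,n),0)\big).$$

View $(O,n)$ as $T_{1,n}$ with its torus framing. Let $c$ be the core of the Heegaard solid torus that links it $n$ times. Surgery on $c$ with coefficient $-1$ is a right-handed full twist, and it takes this framed knot to $(T_{n+1,n},n+n^2)$.

Both the double and the iterated double have linking number zero with $c$. So $S^3_{-1}(\omega'_n)$ is $(-1)$-surgery on $c\subset Z_n$. ∎

**Remark 4.3.** The explicit knots $K(\varepsilon_n)$, where $\varepsilon$ has framing $-1$, already answer the question of Miller and Piccirillo. They share a 0-trace by Proposition 3.1. The twist used in (b), together with Lemma 3.2, gives
$$S^3\preceq\Sigma(2,3,6n-1)=S^3_{-1}(\operatorname{Wh}(O,n))\preceq S^3_{-1}(\varepsilon'_n)\preceq\Sigma_2(K(\varepsilon_n)).$$
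By [NST, Corollary 1.4], it follows that $0<\rho(\Sigma_2(K(\varepsilon_n)))\le 1/(24(6n-1))$. So Lemma 2.1 applies to a subsequence. The next two sections are needed to obtain Alexander polynomial 1.

## 5. Surgery on both lifts of $\omega$

Let $M_n$ be the result of surgery on $\omega'_n\cup\omega''_n\subset S^3$. It is a homology sphere by Lemma 3.2. The curves $a'_n,a''_n$ have linking number zero with each other and with $\omega'_n,\omega''_n$. Their framings from $\partial V'_n$ and $\partial V''_n$ are therefore the 0-framings, both in $S^3$ and in $M_n$.

Let $\Omega\subset S^3$ be the exterior of the four solid tori of $V'_n\cup V''_n$. It does not depend on $n$, and it contains the two 1-handles. Let $\mathcal V'$ and $\mathcal V''$ be the results of surgery on $\omega'\subset V'$ and on $\omega''\subset V''$.

**Lemma 5.1.** *For every $n$, 0-surgery on $a'_n\cup a''_n\subset M_n$ gives $S^3_0(J)\#S^3_0(J)$.*

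*Proof.* Surgery on a curve in a separating surface, with the surface framing, has the following standard description. Cut along the surface, attach a 3-dimensional 2-handle along the curve on each side, and glue the new boundaries together.

Apply this to $a'_n\subset\partial V'_n$ and $a''_n\subset\partial V''_n$. On the outside, the 2-handles put back the 1-handles of $V'_n$ and $V''_n$, which gives $\Omega$. So the surgered manifold is
$$(\mathcal V'\cup\text{2-handle})\ \cup\ \Omega\ \cup\ (\mathcal V''\cup\text{2-handle}),$$
glued along four tori. Up to isotopy the gluing does not depend on $n$, because $\varphi$ fixes the four solid tori.

The sphere $\partial B'\subset\Omega$ separates the primed tori from the double-primed tori, so it splits the manifold as a connected sum. By the same description, one summand is the result of doing only the surgeries on $\omega'$ and $a'$. This is $S^3_0(J)$ by Lemma 4.2(a). The deck transformation identifies the two summands. ∎

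Fix a base point $*\in\partial B'\cap\widetilde H$ outside $V'\cup V''$. It is fixed by $\varphi$. Put
$$Q_n=\pi_1(M_n)/\langle\!\langle a'_n,a''_n\rangle\!\rangle .$$
Gluing the two 1-handles onto $M_n$ along their lateral annuli kills exactly $a'_n$ and $a''_n$. So $Q_n$ is the fundamental group of the complex
$$\mathcal V'\cup_{\partial V'_n}\Omega\cup_{\partial V''_n}\mathcal V''. \tag{3}$$

The two circles of $\partial A$ have slope $\gamma$ and lie on different level tori, so they form a Hopf link. Therefore
$$\pi_1(\Omega)=P'*P'',\qquad P'=\pi_1(\Omega\cap B')\cong\mathbb Z^2,\qquad P''=\pi_1(\Omega\cap B'')\cong\mathbb Z^2 .$$
Each factor is generated by the meridians of its two solid tori.

Choose paths from $*$ to $\partial V'$ and $\partial V''$ in $\widetilde H\setminus\operatorname{int}(V'\cup V'')$, and use their images under $\varphi^n$ as base paths in (3). By van Kampen's theorem, $Q_n$ is generated by the images of $P'$, $P''$, $\pi_1(\mathcal V')$ and $\pi_1(\mathcal V'')$.

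**Lemma 5.2.** *Any quotient $\overline Q$ of $Q_n$ in which the images of $P'$ and $P''$ commute is trivial.*

*Proof.* The map $\pi_1(\Omega)\to\overline Q$ factors through $P'\times P''$. Consider the composite
$$\pi_1(\partial V')\xrightarrow{\ \varphi^n\ }\pi_1(\partial V'_n)\longrightarrow P'\times P''=H_1(\Omega).$$
The group $H_1(\partial V')$ is generated by curves on the boundaries of the two solid tori. These curves lie in $B'$ and are fixed by $\varphi$. So the composite has image in $P'$ and does not depend on $n$.

It follows that $P'$ and $\pi_1(\mathcal V')$ map to $\overline Q$ through the pushout of
$$P'\longleftarrow\pi_1(\partial V')\longrightarrow\pi_1(\mathcal V'),$$
and this pushout does not depend on $n$. Apply description (3) with $n=0$ and with the double-primed objects omitted. It identifies the pushout with $\pi_1(S^3_{-1}(\omega'))/\langle\!\langle a'\rangle\!\rangle$. This group is trivial, because $\omega'$ is unknotted.

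Thus $P'$ and $\pi_1(\mathcal V')$ have trivial image in $\overline Q$. By symmetry, so do $P''$ and $\pi_1(\mathcal V'')$. ∎

Let $\Gamma$ be the fundamental group of $\widetilde H$ after surgery on $\omega'\cup\omega''$. The map $\varphi^n$ induces a homomorphism $f_n\colon\Gamma\to Q_n$. Define three normal subgroups of $\Gamma$:

- $N'$, the normal closure of a meridian of $\omega'$;
- $N''$, the normal closure of a meridian of $\omega''$;
- $N$, the normal closure of the meridians of the two lifts of the tube.

The quotient $\Gamma/N$ is the fundamental group of $\widetilde T\times I$ after surgery on the $(-1)$-framed unlink $\omega'\cup\omega''$. The meridians of this unlink are trivial there. Hence
$$N',\,N''\subset N. \tag{4}$$

**Lemma 5.3.** *There is a finite set $\mathcal R\subset\Gamma$ of elements of the form*
$$[[g',g''],g]\qquad(g'\in N',\ g''\in N'',\ g\in N)$$
*such that $f_n(\mathcal R)$ normally generates $Q_n$ for every $n$.*

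*Proof.* We first find a finite set $S'\subset N'$ such that, for every $n$, the subgroup generated by $f_n(S')$ contains the images of $P'$ and $\pi_1(\mathcal V')$.

Choose points $p_1,p_2\in\partial V'$, one on each solid torus, and longitudes $\ell_1,\ell_2\subset\partial V'$ of the solid tori through these points. Join $*$ to $p_1$ and $p_2$ by the chosen base path followed by paths in $\partial V'$. Put $p_0=*$.

The region $(B'\cap\widetilde H)\setminus\operatorname{int}(V'\cup V'')$ is connected. At each of $p_0,p_1,p_2$, choose two based meridians in this region, one for each solid torus of $V'$. Meridians of these solid tori bound discs in $V'$, so we obtain six elements of $N'$.

For every $n$, the images under $\varphi^n$ of the two loops at $p_i$ are based meridians in $\Omega\cap B'$. They therefore generate the abelian group $\pi_1(\Omega\cap B',p_i)$. So the images of our six elements generate a subgroup of $Q_n$ that contains the images of $P'$, $\ell_1$ and $\ell_2$.

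The group $\pi_1(V'\setminus\omega')$ is finitely generated, and $\ell_1,\ell_2$ generate its quotient $\pi_1(V')$. So it is generated by $\ell_1$, $\ell_2$ and finitely many elements of the kernel of the quotient map. These last elements map into $N'$. Adding them to the six elements above gives $S'$.

Construct $S''\subset N''$ in the same way. Then $f_n(S'\cup S'')$ generates $Q_n$ for all $n$. Put
$$\mathcal R=\{[[g',g''],g]:\ g'\in S',\ g''\in S'',\ g\in S'\cup S''\}.$$
By (4), these elements have the required form.

Let $Q=Q_n/\langle\!\langle f_n(\mathcal R)\rangle\!\rangle$. The images of the commutators $[g',g'']$ generate a central subgroup $Q^c$ of $Q$. In $Q/Q^c$ the images of $P'$ and $P''$ commute, so $Q=Q^c$ by Lemma 5.2. Thus $Q$ is abelian, and a second application of Lemma 5.2 gives $Q=1$. ∎

## 6. Proof of Theorem A

We realise $\mathcal R$ by a link, using the Brunnian property of iterated commutators familiar from Milnor's links.

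**Lemma 6.1.** *There is a link $\zeta\subset H\setminus\omega$, with preimage $\widetilde\zeta\subset\widetilde H$, such that:*

*(a) the components of $\omega\cup\zeta$ bound disjoint discs in $T\times I$;*

*(b) the components of $\zeta$ are null-homotopic in $H$;*

*(c) the components of $\widetilde\zeta$ bound disjoint discs in $\widetilde H\setminus\omega'$;*

*(d) each element of $\mathcal R$ is represented, up to conjugacy in $\Gamma$, by a component of $\widetilde\zeta$.*

*Proof.* For each $[[g',g''],g]\in\mathcal R$, write $g'$, $g''$ and $g$ as products of based meridians and their inverses. Use meridians of $\omega'$ for $g'$, of $\omega''$ for $g''$, and of the lifted tubes for $g$. Say that these meridians have types 1, 2 and 3, respectively. Each is given by a path from $*$ in $\widetilde H\setminus(\omega'\cup\omega'')$ and a meridian disc.

Project the paths and discs to $T\times I$. By general position, and by shrinking the discs, we may assume that:

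- the discs are disjoint;
- the paths are embedded and meet each other only at their common initial point $o$;
- each path meets the discs only at its endpoint.

Thicken the paths to ribbons. This gives an embedded disc $\mathcal D$ with $o\in\partial\mathcal D$. It has a product neighbourhood $\mathcal D\times[0,1]$ that meets $\omega$ and the tube vertically. Regard these intersections as punctures of $\mathcal D$, each of type 1, 2 or 3.

Each element of $\mathcal R$ now gives a loop $w$ in the punctured disc, which we take to meet $\partial\mathcal D$ only at its ends, at $o$. Since $w$ is a triple commutator, *it becomes null-homotopic when the punctures of any one type are filled in.*

Assign disjoint intervals $[s,s']\subset(0,1)$ to the elements of $\mathcal R$. Parametrise each $w$ by its interval, and form the knot
$$\{(w(t),t):s\le t\le s'\}\ \cup\ (\{o\}\times[s,s']).$$
Let $\zeta$ be the union of these knots. Then (d) holds.

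A homotopy of $w$ through loops of the same kind gives an isotopy of its knot. So if the punctures of any one type are filled in, the components of $\zeta$ bound discs in the complement of the remaining punctures. These discs are disjoint, since they lie in disjoint slabs.

Filling in type 3 shows that $\zeta$ bounds disjoint discs in $(T\times I)\setminus\omega$. As $\omega$ bounds a disc in $T\times I$, this gives (a). Filling in types 1 and 2 gives (b).

The ball $\mathcal D\times[0,1]$ has two disjoint lifts to $\widetilde T\times I$. In one lift, the punctures on $\omega''$ are those of type 2. In the other, they are those of type 1. So deleting $\omega''$ fills in a whole type in each lift, which gives (c). ∎

Give each component of $\zeta$ framing $+1$, and let $L=\omega\cup\zeta$. This link is admissible by Lemma 6.1(a). For $n\ge1$ put
$$K_n=K(\varphi^nL),\qquad Y_n=\Sigma_2(K_n).$$

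**Traces.** By Proposition 3.1 with $j=0$, the manifolds $X_0(K_n)$ are all diffeomorphic.

**Alexander polynomials.** Every component of $\varphi^nL$ is null-homotopic in $H$, so its lifts are null-homologous in $H_\infty$ and in $\widetilde H$. By Lemma 3.2, the Alexander module of $K_n$ is presented by a diagonal matrix with entries $\pm1$. Hence $\Delta_{K_n}=1$.

Likewise, $Y_n$ is surgery on $\omega'_n\cup\omega''_n\cup\widetilde\zeta_n\subset S^3$ with diagonal linking matrix. The entries are $-1$ for $\omega'_n$ and $\omega''_n$, and $+1$ for the other components.

**A cobordism into $Y_n$.** By Lemma 6.1(c), $\widetilde\zeta_n$ is an unlink split from $\omega'_n$. So surgery on $\omega'_n\cup\widetilde\zeta_n$ gives $S^3_{-1}(\omega'_n)$. One further $(-1)$-surgery, on $\omega''_n$, gives $Y_n$. With Lemma 4.2(b) and (2), we obtain
$$S^3\preceq Z_n\preceq Y_n,\qquad\text{and so}\qquad \rho(Y_n)\le\rho(Z_n)<\infty. \tag{5}$$

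**A cobordism out of $Y_n$.** Attaching $(+1)$-framed 2-handles to $M_n\times[0,1]$ along $\widetilde\zeta_n$ gives a positive definite cobordism from $M_n$ to $Y_n$. Reversing its orientation gives a negative definite cobordism from $Y_n$ to $M_n$. Attach 0-framed 2-handles to its $M_n$ end along $a'_n$ and $a''_n$, and call the result $W$.

By Lemma 5.1, $W$ is a cobordism from $Y_n$ to $S^3_0(J)\#S^3_0(J)$. Since $M_n$ is a homology sphere, the intersection form of $W$ is the direct sum of a negative definite form and the zero form of rank two. Thus $b_2^+(W)=0$. By Lemmas 5.3 and 6.1(d),
$$\pi_1(W)=\pi_1(M_n)/\langle\!\langle a'_n,a''_n,\widetilde\zeta_n\rangle\!\rangle=1.$$
Lemma 2.2 now gives
$$Y_n\prec Z_k\#Z_k\qquad\text{for all sufficiently large }k. \tag{6}$$

**Conclusion.** Fix $n$. By (5), (6), (R1) and (R2), for all sufficiently large $k$,
$$\rho(Y_k)\ \le\ \rho(Z_k)\ \le\ \rho(Z_k\#Z_k)\ <\ \rho(Y_n).$$
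So there are indices $n_1<n_2<\cdots$ with $\infty>\rho(Y_{n_1})>\rho(Y_{n_2})>\cdots$. By (5) and Lemma 2.1, the $Y_{n_i}$ are linearly independent in the rational homology cobordism group.

Taking the double branched cover is a homomorphism from the smooth concordance group to that group, and it ignores the orientation of the knot. Hence the knots $K_{n_i}$ satisfy Theorem A. ∎

## 7. Proof of Theorem B

Fix $j<0$, give $\varepsilon$ framing $-1$, and put $K^{(n)}=K(\varphi_j^{\,n}\varepsilon)$. By Proposition 3.1, these knots have the same $r$-trace for some $r\in\{j,-j\}$. Their mirrors have the same $(-r)$-trace. It therefore suffices to find a subsequence that is linearly independent in the algebraic concordance group.

Let $b_n$ be the $\delta$-coefficient of $\varphi_j^{\,n}(\delta)$. All coefficients in (1) are positive, so $b_n\to\infty$. We claim that, up to a unit,
$$\Delta_{K^{(n)}}(t)=-1+(2-t-t^{-1})(1+t^{b_n})(1+t^{-b_n}). \tag{7}$$

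Let $m\subset H$ be a meridian of the tube, and let $\widehat m$ be a lift of it to $H_\infty$. By Lemma 3.2, the difference of the two equivariant linking numbers is a sesquilinear form $\lambda$ on the $\mathbb Z[t^{\pm1}]$-submodule of $H_1(H_\infty)$ generated by $\widehat m$. If an admissible $(-1)$-framed knot $c$ has a lift of class $p(t)\widehat m$, it follows that
$$\Delta_{K(c)}(t)=-1+p(t)\,p(t^{-1})\,\lambda(\widehat m,\widehat m).$$
The right side is symmetric and equals $-1$ at $t=1$.

The curve $m$ is isotopic in $H$ to the curve $\partial F$ in the proof of Lemma 4.1. So $m\cup U$ is the Whitehead link, and $K(m)$ is a trefoil. Taking $p=1$ gives $\lambda(\widehat m,\widehat m)=2-t-t^{-1}$.

The disc $\varphi_j^{\,n}(E)$ crosses the tube twice with the same sign. A path in this disc between the two crossings projects to a loop of class $\varphi_j^{\,n}(\delta)$ in $T$. So for $c=\varphi_j^{\,n}\varepsilon$ we have $p=1+t^{b_n}$, up to a unit. This proves (7).

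At $t=e^{i\theta}$, the right side of (7) equals
$$-1+16\sin^2(\theta/2)\cos^2(b_n\theta/2).$$
On $[\pi/2,\pi]$, this is $-1$ where the cosine vanishes and at least $7$ where the cosine is $\pm1$. So its number of sign changes tends to infinity with $n$.

Away from roots, the sign of the symmetrised Alexander polynomial determines the Levine–Tristram signature modulo 4. Each sign change is therefore a jump of the signature function. We can thus choose a subsequence in which each knot has a signature jump at a point where none of its predecessors does. Signature jumps are homomorphisms on the algebraic concordance group, so this subsequence is linearly independent. ∎

## References

[AJLO] T. Abe, I. D. Jong, J. Luecke, J. Osoinach, *Infinitely many knots admitting the same integer surgery and a 4-dimensional extension*, arXiv:1409.4851.

[AJOT] T. Abe, I. D. Jong, Y. Omae, M. Takeuchi, *Annulus twist and diffeomorphic 4-manifolds*, Math. Proc. Cambridge Philos. Soc. 155 (2013), 219–235.

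[BS] J. A. Baldwin, S. Sivek, *Framed instanton homology and concordance, II*, arXiv:2206.11531.

[FQ] M. Freedman, F. Quinn, *Topology of 4-manifolds*, Princeton University Press, 1990.

[HK] M. Hedden, P. Kirk, *Instantons, concordance, and Whitehead doubling*, arXiv:1009.5361.

[HMP] K. Hayden, T. E. Mark, L. Piccirillo, *Exotic Mazur manifolds and knot trace invariants*, arXiv:1908.05269.

[HP] M. Hedden, J. Pinzón-Caicedo, *Satellites of infinite rank in the smooth concordance group*, arXiv:1809.04186.

[KM] M. Kegel, K. Motegi, *Non-concordant knots with the same trace*, arXiv:2611.15340.

[MP] A. N. Miller, L. Piccirillo, *Knot traces and concordance*, J. Topol. 11 (2018), 201–220. Section numbers refer to arXiv:1702.03974.

[NST] Y. Nozaki, K. Sato, M. Taniguchi, *Filtered instanton Floer homology and the homology cobordism group*, arXiv:1905.04001.

[Os] J. Osoinach, *Manifolds obtained by surgery on an infinite number of knots in $S^3$*, Topology 45 (2006).

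[OS] B. Owens, S. Strle, *Dehn surgeries and negative-definite four-manifolds*, Selecta Math. 18 (2012).

[P1] L. Piccirillo, *Shake genus and slice genus*, arXiv:1803.09834.

[P2] L. Piccirillo, *The Conway knot is not slice*, Ann. of Math. 191 (2020).

[Ru] L. Rudolph, *Quasipositivity as an obstruction to sliceness*, Bull. Amer. Math. Soc. 29 (1993).
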